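\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\emptyset}
\newcommand{\e}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\sh}{\operatorname{Sh}}
\newcommand{\dia}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\ty}{\tilde y}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title[Fixed points of branched coverings]{Fixed points of branched coverings
in non-invariant plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

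\begin{abstract}
We prove that a branched covering of the plane, of any degree and either
orientation, has a fixed point in every invariant non-separating continuum. In
the orientation reversing case this was known for homeomorphisms. We also prove
that an arbitrary continuous map on a non-separating continuum $X$ has an
invariant subcontinuum if it satisfies a boundary condition at the places where
its image leaves $X$. Together these results extend the theorem of Blokh and
Oversteegen on non-invariant continua to orientation reversing branched
coverings, and weaken its boundary condition.
\end{abstract}
\maketitle

\section{Introduction}

We write $\C$ for the plane. A \emph{continuum} is a non-empty compact connected
set, and a continuum $X\subset\C$ is \emph{non-separating} if $\C\sm X$ is
connected. The background of this paper is a question of Sternbach \cite{ste}.

\begin{prob}\label{fpt}
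Must a continuous map of a non-separating plane continuum into itself have a
fixed point?
\end{prob}

The problem is open, but the answer is positive when the map extends to a map of
the plane of one of several kinds. Cartwright and Littlewood \cite{cl} proved
this for orientation preserving homeomorphisms, and Bell \cite{bel78} for all
homeomorphisms. The holomorphic case is due to Bell and Akis \cite{aki}. Fokkink,
Mayer, Oversteegen and Tymchatyn \cite{fmot} proved it for all \emph{positively
oriented} maps, a class which contains the branched coverings of positive degree.
Their work, together with Bell's theory of variation and outchannels, is presented
in the memoir \cite{mem}.

The method of \cite{fmot} does not apply to maps which reverse orientation. Blokh
and Oversteegen \cite{bo09} singled these out as the main remaining case for
branched coverings. For degree $-2$ they showed that a counterexample would contain
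a fully invariant indecomposable continuum with one outchannel and two inchannels.
To our knowledge the question has remained open in every degree less than $-1$.

A second line of work drops the invariance of $X$. Its model is a map
$f:[a,b]\to\R$ with $f(a)\ge a$ and $f(b)\le b$. Blokh and Oversteegen \cite{bo08}
proved that a positively oriented map has a fixed point in $X$ if it \emph{strongly
scrambles the boundary} of $X$; see also \cite[Theorem 7.3.3]{mem}. Results under
hypotheses of a different kind were obtained in \cite{bor,kuc} for orientation
preserving homeomorphisms and in \cite{gar} for branched coverings of degree $2$.

Our main result is the following. \emph{Stable} scrambling, defined in
Section~\ref{prel}, is implied by strong scrambling and by invariance.

\begin{thm}\label{main}
Let $f:\C\to\C$ be a positively oriented map, or a branched covering of arbitrary
degree. If $f$ stably scrambles the boundary of a non-separating continuum $X$,
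then $f$ has a fixed point in $X$.
\end{thm}

The proof has two parts. Theorem~\ref{invsub} reduces the non-invariant problem to
the invariant one for \emph{all} continuous maps. Theorem~\ref{neg} solves the
invariant problem for branched coverings of every negative degree; in particular,
the exceptional case of \cite{bo09} does not occur. In Section~\ref{appl} we deduce
a version for light open maps, such as antiholomorphic maps, which are defined only
near $X$.

Two natural extensions are not proved here. We do not treat negatively oriented maps
which collapse continua to points, and we do not know whether ``stably'' can be
omitted from Theorem~\ref{main}.

\section{Preliminaries}\label{prel}

All maps are continuous. The \emph{hull} $T(K)$ of a continuum $K\subset\C$ is the
union of $K$ and its bounded complementary domains. Let $f:\C\to\C$ be perfect, that
is, let preimages of compact sets be compact. Then $f$ is \emph{positively}
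(\emph{negatively}) \emph{oriented} if, for each counterclockwise simple closed
curve $S$, the loop $f|_S$ has positive (negative) winding number about each point of
$f(T(S))\sm f(S)$. For such maps and every continuum $K$,
\begin{equation}\label{hull}
f(T(K))\subset T(f(K)),
\end{equation}
see \cite[Section 2]{bo09}. A \emph{branched covering} is a map $p\circ\psi$, where
$p$ is a non-constant polynomial and $\psi$ is a homeomorphism of $\C$. By Stoilow's
theorem \cite{why} these are exactly the perfect light open maps of $\C$. The
\emph{degree} is $\deg p$ if $\psi$ preserves orientation and $-\deg p$ otherwise.
Its sign tells whether the map is positively or negatively oriented.

\begin{thm}[\cite{fmot}, {\cite[Theorem 7.1.3]{mem}}]\label{pos}
A positively oriented map has a fixed point in every invariant non-separating
continuum.
\end{thm}

\begin{defn}\label{scr}
Let $X$ be a non-separating continuum and $f:X\to\C$ a map. Suppose that
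$Z_1,\dots,Z_n$, $n\ge0$, are pairwise disjoint non-separating continua such that
\begin{enumerate}
\item $f(X)\sm X\subset\bigcup Z_i$;
\item each $K_i=Z_i\cap X$ is a non-separating continuum.
\end{enumerate}
In the terminology of \cite{bo08}, $f$ \emph{scrambles the boundary} of $X$ if
$f(K_i)$ misses $Z_i\sm K_i$ for all $i$. It does so \emph{strongly} if, for each
$i$, either $f(K_i)\subset K_i$ or $f(K_i)\cap Z_i=\0$. We say that $f$ \emph{stably
scrambles the boundary} of $X$ if
\begin{enumerate}
\item[(3)] for each $i$, either $f(K_i)\subset K_i$, or $K_i$ has a neighborhood
$V_i$ such that $f(V_i\cap X)$ misses $Z_i\sm K_i$.
\end{enumerate}
\end{defn}

Unlike strong scrambling, condition (3) allows $f(K_i)$ to overlap $K_i$ without
being contained in it.

Now let $X$ be a non-degenerate non-separating continuum, let $W=\C\sm X$, and let
$\vp:\{|w|>1\}\to W$ be a conformal isomorphism fixing $\infty$. The point
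$\vp(re^{2\pi i\ta})$ has \emph{angle} $\ta\in\R/\Z$. The points of angle $\ta$ form
the \emph{ray} $R_\ta$, whose \emph{principal set} is
$\Pi(\ta)=\ol{R_\ta}\sm R_\ta$. If $\Pi(\ta)$ is a single point $a_\ta$, then $R_\ta$
\emph{lands}, and both $\ta$ and $a_\ta$ are called \emph{accessible}. We put
$\Gamma_r=\vp(\{|w|=r\})$. A curve in $W$ \emph{converges to the angle $\ta$} if its
preimage under $\vp$ tends to $e^{2\pi i\ta}$.

A \emph{crosscut} is an open arc $Q\subset W$ whose ends land on $X$ and converge to
two different angles. Its \emph{shadow} $\sh(Q)$ is the bounded component of
$W\sm Q$, and its \emph{base} is the open arc of angles adjacent to the shadow. We
say that $Q$ is \emph{around} $\ta$ if $\ta$ belongs to the base. Of two disjoint
crosscuts around $\ta$, one lies in the shadow of the other. We use the following
standard facts; see \cite[Chapters 1 and 2]{pom}.

\smallskip
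\noindent(C1) The accessible angles in any open arc give infinitely many different
landing points. A curve in $W$ which lands at $a\in X$ converges to an accessible
angle $\ta$ with $a_\ta=a$.

\smallskip
\noindent(C2) For connected sets $A\subset W$, $\dia\vp^{-1}(A)$ tends to $0$
uniformly with $\dia A$.

\smallskip
\noindent(C3) Each angle $\ta$ has a \emph{chain} of crosscuts $Q_k$ around it. These
are images of circular arcs centered at $e^{2\pi i\ta}$, with radii decreasing to
$0$, such that $\dia(Q_k\cup I_k)\to0$, where $I_k$ is the arc of $R_\ta$ between
$Q_k$ and $Q_{k+1}$. (Apply the length--area estimate to radii between $4^{-k}$ and
$2\cdot4^{-k}$, and Koebe's theorem to $I_k$.) Hence every point of $\Pi(\ta)$ is the
limit of a subsequence of the $Q_k$, and lies in the limit set of every curve
converging to $\ta$.

\smallskip
\noindent(C4) If $\alpha<\beta$ are accessible and $\e>0$, then $[\alpha,\beta]$ can
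be subdivided into finitely many intervals which are bases of crosscuts of diameter
less than $\e$. (Cover $[\alpha,\beta]$ by bases of crosscuts from (C3), and splice.)

\smallskip
\noindent(C5) Let $\mathcal B$ be a finite union of disjoint closed Jordan disks, each
of which has a point of $X$ in its interior but does not contain $X$. The components
of $\partial\mathcal B\sm X$ are crosscuts. We call those with maximal shadows
\emph{outer}. The sets $Q\cup\sh(Q)$ with $Q$ outer are pairwise disjoint, form a
locally finite family in $W$, and cover $\mathcal B\cap W$.

\section{Main results}

\subsection{Invariant subcontinua}\label{s:inv}

In this subsection nothing is assumed about orientation, and $f$ need only be defined
on $X$.

\begin{thm}\label{invsub}
If a map $f:X\to\C$ stably scrambles the boundary of a non-separating continuum $X$,
then there is a continuum $K\subset X$ with $f(K)\subset K$.
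\end{thm}

We may assume that $f$ has no fixed point and that no $K_i$ is invariant. Then $X$ is
non-degenerate. We first construct an integer valued function whose jumps play the
role of Bell's variation.

Let $C_i$ be the closure of $\{x\in X: f(x)\in Z_i\sm X\}$. By condition (3), $C_i$
misses $Z_i$. Choose $\delta>0$ so that $\dist(C_i,Z_i)>\delta$ for all $i$ and
$|f(x)-x|>2\delta$ for all $x\in X$. A non-vanishing function on a non-separating
continuum has a continuous argument. Let $\Theta(x)$ be a continuous argument of
$f(x)-x$ on $X$.

Let $\tW$ be the universal cover of $W$, and write $\ty$ for a point over $y$. There
is a continuous argument $A(p,\ty)$ of $p-y$ on $X\times\tW$. By Janiszewski's theorem
$X\cup Z_i$ is non-separating, so the part $\tW_i$ of $\tW$ over $W\sm Z_i$ is
connected and simply connected. Therefore $A$ extends uniquely from $X\times\tW_i$ to
a continuous argument of $p-y$ on $(X\cup Z_i)\times\tW_i$. For $x\in X$ and
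$\ty\in\tW$ with $|x-y|\le\delta$, set
\[
\nu(\ty,x)=\frac1{2\pi}\Bigl(A(f(x),\ty)-\Theta(x)
-\Arg\frac{f(x)-y}{f(x)-x}\Bigr),
\]
where $\Arg$ is the principal value. If $x\in C_i$ then $y\notin Z_i$, so $\nu$ is
well defined and continuous. It is integer valued, and hence locally constant. The
counterclockwise deck transformation $\tau$ of $\tW$ satisfies
\begin{equation}\label{mono}
\nu(\tau\ty,x)=\nu(\ty,x)+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{invsub}]
Let $D$ be the set of $y\in W$ with $\dist(y,X)\le\delta$ which have two nearest
points $x,x'\in X$ such that $\nu(\ty,x)\ne\nu(\ty,x')$. It is closed in $W$. Off $D$,
the value of $\nu$ at a nearest point is a locally constant function of $\ty$. By
\eqref{mono}, $D$ meets every loop in $W$ which winds around $X$ within distance
$\delta$ of it.

Take $r_0>r_1>\dots\to1$ with $r_0$ close to $1$. By the previous paragraph there is a
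continuum $\gamma_k\subset D$ which joins $\Gamma_{r_0}$ to $\Gamma_{r_k}$ in the
closed annulus between them. Pick a point of $\gamma_k\cap\Gamma_{r_k}$. For $m<k$, let
$\gamma_{k,m}$ be the component of $\gamma_k\cap T(\Gamma_{r_m})$ containing that point;
it meets $\Gamma_{r_m}$. After passing to a subsequence, $\gamma_{k,m}$ converges for
each $m$ to a continuum $M_m$ as $k\to\infty$. The $M_m$ are nested, and
$K=\bigcap M_m$ is a subcontinuum of $X$.

Suppose that $z\in K$ and $f(z)\notin K$. Fix $m$ with $f(z)\notin M_m$, and choose
$y_k\in\gamma_{k,m}$ tending to $z$. We claim that for any points $x_k\in X$ tending to
$z$,
\begin{equation}\label{close}
A(f(x_k),\ty_k)-A(f(z),\ty_k)\to0.
\end{equation}
Passing to subsequences, it suffices to consider two cases.

Suppose first that all $f(x_k)$ lie in one set $Z_i\sm X$. Then $f(z)\in Z_i$ and
$z\in C_i$, so $z\notin Z_i$. On $Z_i$ the function $A(\cdot,\ty_k)$ differs by a
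constant from a fixed continuous argument of $p-z$ plus $\Arg\frac{p-y_k}{p-z}$. This
gives \eqref{close}.

Suppose next that all $f(x_k)$ lie in $X$, so that $f(z)\in X$. Let $E_k\subset W$ be
the union of $\gamma_{k,m}$ and the unbounded part of a ray starting at a point of
$\gamma_{k,m}\cap\Gamma_{r_m}$. This is a closed, connected, unbounded set containing
$y_k$, so $p-y_k$ has a continuous argument on $\C\sm E_k$. On $X$ this argument differs
from $A(\cdot,\ty_k)$ by a constant. A fixed disk about $f(z)$ misses $E_k$ for all large
$k$. Hence the left side of \eqref{close} is the increment of the argument of $p-y_k$
along the segment from $f(z)$ to $f(x_k)$. It tends to $0$ because $f(z)\ne z$.

Now apply \eqref{close} to nearest points $x_k,x_k'$ of $y_k$ at which $\nu$ takes
different values. We get $\nu(\ty_k,x_k)-\nu(\ty_k,x'_k)\to0$, a contradiction. Thus
$f(K)\subset K$.
\end{proof}

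\subsection{Orientation reversing branched coverings}

\begin{thm}\label{neg}
A branched covering $f:\C\to\C$ of negative degree has a fixed point in every
non-separating continuum $X$ with $f(X)\subset X$.
\end{thm}

Let us describe the proof. If there is no fixed point and $X$ is minimal, then $X$ has
an outchannel, at angle $0$ say, whose ray accumulates on all of $\partial X$. We find
a second angle $e$ at which $f$ moves points inward, either along another channel or
along subcontinua of $X$. Take a small disk about an accessible point with angle near
$e$. Coming from the angle $0$, one meets this disk before its pullbacks. Coming from
$e$, one meets a suitable sequence of pullbacks in the opposite order. In the plane
this forces the angles of those pullbacks to be monotone, which is impossible for long
because $f$ reverses orientation.

Suppose then that $f$ has no fixed point in $X$. By Zorn's lemma we may take $X$ to be
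minimal among invariant non-separating continua. If $K\subset X$ is an invariant
continuum, then $T(K)$ is invariant by \eqref{hull}, and so $T(K)=X$. Thus
\begin{equation}\label{min}
\text{every continuum $K\subset X$ with $f(K)\subset K$ contains $\partial X$.}
\end{equation}
Choose a closed Jordan disk $D$ with $X$ in its interior and no critical values in
$D\sm X$. The component $D'$ of $f^{-1}(D)$ containing $X$ is a closed Jordan disk.
Redefine $f$ outside $D'$ as a covering of $\C\sm D$. We may thus assume that all
critical values lie in $X$. Let $-d$ be the degree of this map, and put
$X_1=f^{-1}(X)\supset X$. Then $\C\sm X_1\subset W$ is an annulus, and
$f:\C\sm X_1\to W$ is a $d$-fold covering. By a \emph{lift} of an arc or a tree in $W$
we mean a component of its preimage. Since $f$ is perfect and finite-to-one, lifts of
sets of small diameter near $X$ have small diameter, and lifts of landing rays land.

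We call a crosscut \emph{small} if its diameter is below a threshold, which will be
lowered finitely many times. In particular, $f(\ol Q)\cap\ol Q=\0$ for small $Q$. An
angle $\ta$ is \emph{dense} if $\Pi(\ta)=\partial X$.

\begin{lem}\label{dense}
If a lift of $R_\ta$ converges to the angle $\ta$, then $\ta$ is dense.
\end{lem}

\begin{proof}
The limit set of the lift contains $\Pi(\ta)$ by (C3), and $f$ maps it into $\Pi(\ta)$.
So $\Pi(\ta)$ is invariant, and \eqref{min} applies.
\end{proof}

The next lemma is a form of the theorem on the existence and uniqueness of the
outchannel, which goes back to Bell \cite{bel67} and is proved in \cite{mem}. We prove
the version that we need.

\begin{lem}\label{out}
After a rotation of $\vp$ the following holds. Let $Q$ be a small crosscut and $v\in Q$.
The number of preimages of $v$ in $\sh(Q)$ is $1$ if $Q$ is around $0$, and is $0$ if the
closure of the base of $Q$ misses $0$. Moreover, one lift of $R_0$ converges to the angle
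$0$, so that $0$ is dense.
\end{lem}

\begin{proof}
We use the function $\nu$ of Subsection~\ref{s:inv}, with no sets $Z_i$. Label the
preimages of rays in $\tW$ by real numbers. For accessible $\alpha\in\R$, let
$\nu(\alpha)$ be the value of $\nu(\ty,a_\alpha)$ for $\ty$ near the end of the ray with
label $\alpha$. By \eqref{mono}, $\nu(\alpha+1)=\nu(\alpha)+1$.

Let $Q$ have base $(\alpha,\beta)$, and let $\tilde v$ lie on the corresponding preimage
of $Q$ in $\tW$. Then $\nu(\alpha)=\nu(\tilde v,a_\alpha)$ and
$\nu(\beta)=\nu(\tilde v,a_\beta)$. As $Q$ is small,
\[
2\pi\bigl(\nu(\beta)-\nu(\alpha)\bigr)
=A(f(a_\beta),\tilde v)-A(f(a_\alpha),\tilde v)-\Delta,
\]
where $\Delta$ is the increment of the argument of $f-v$ along $Q$ from $a_\alpha$ to
$a_\beta$. The function $A(f(\cdot),\tilde v)$ extends to an argument of $f-v$ on a
neighborhood of $X$. Close up $Q$ by an arc from $a_\beta$ to $a_\alpha$ which runs in
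$\sh(Q)$ and in this neighborhood, so near to $X$ that the resulting curve surrounds all
preimages of $v$ in $\sh(Q)$. This curve is counterclockwise, and the right side above is
$-2\pi$ times the winding number of its image about $v$. Since $v$ is a regular value and
$f$ reverses orientation,
\[
\nu(\beta)-\nu(\alpha)=\#\bigl(f^{-1}(v)\cap\sh(Q)\bigr)\ge0.
\]
By (C4), $\nu$ is non-decreasing on the accessible angles. It therefore has exactly one
jump modulo $1$, of size $1$. Placing this jump at $0$ gives the first claim.

Let $Q_k$ be a chain around $0$, and let $k$ be large. All lifts of $Q_k$ miss $Q_k$, so
exactly one of them, $\widehat Q_k$, lies in $\sh(Q_k)$. The tree
$Q_k\cup I_k\cup Q_{k+1}$ is disjoint from its image, so its lifts miss $Q_k$. The lift
containing $\widehat Q_{k+1}$ therefore lies in $\sh(Q_k)$ and contains $\widehat Q_k$.
The lifts of the arcs $I_k$ obtained in this way form the tail of one lift of $R_0$, and
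this lift converges to $0$.
\end{proof}

It follows that each accessible point has only one angle, which we regard as a number in
$(0,1)$. Indeed, by (C1) two rays landing at the same point would separate some
accessible point from $R_0$, whereas $0$ is dense.

Label the lifts of rays as $\la_\xi$, $\xi\in\R$, so that $\la_{\xi+d}=\la_\xi$, the curves
turn continuously counterclockwise as $\xi$ increases,
\[
f(\la_\xi)=R_{-\xi},
\]
and $\la_0$ converges to the angle $0$. Call $\xi$ \emph{good} if $\la_\xi$ lands at a
point of $X$. Integers are not good. If $z\in X$ and $f(z)$ is accessible, then a lift of
the ray of $f(z)$ lands at $z$. So such a point $z$ is accessible, and it is the landing
point of $\la_\xi$ for some good $\xi$.

Suppose that $\xi<\xi'\le\xi+d$ and that the limit sets of $\la_\xi$ and $\la_{\xi'}$ lie
in $X$. The \emph{wedge} $\Omega(\xi,\xi')$ is the component of
$W\sm(\la_\xi\cup\la_{\xi'})$ which contains the curves $\la_\eta$, $\xi<\eta<\xi'$. The
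union of these curves is $\Omega(\xi,\xi')\sm X_1$.

\begin{lem}\label{wedge}
Let $\xi<\xi'<\xi+1$ be good, and suppose that $(\xi,\xi')$ contains no non-zero integer.
Then $\Omega(\xi,\xi')$ misses $X_1$. In particular, $\eta\in(\xi,\xi')$ is good whenever
$-\eta$ is accessible.
\end{lem}

\begin{proof}
Otherwise the wedge contains a point $z\in\partial X_1$. As $f$ is open,
$f(z)\in\partial X=\Pi(0)$, and $z$ is a limit of points on lifts of $R_0$. The only such
lift which can meet the wedge is $\la_0$. But its limit set lies in $X$, while $z\in W$.
This proves the first claim. For the second, the landing point of $\la_\eta$ belongs to
$X_1$ and to the closure of the wedge, and hence to $X$.
\end{proof}

Let $E\subset[0,d]$ be the closure of the set consisting of $0$, $d$ and the good numbers.
By Lemma~\ref{wedge}, $E$ is a finite union of closed intervals and points. The components
of $[0,d]\sm E$ will be called \emph{gaps}.

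\begin{lem}\label{h}
For $\xi\in E$ the curve $\la_\xi$ converges to an angle $h(\xi)$. The function
$h:E\to[0,1]$ is continuous and non-decreasing, with $h(0)=0$ and $h(d)=1$.
\end{lem}

\begin{proof}
For good $\xi$ the angle $h(\xi)\in(0,1)$ exists by (C1). On good numbers $h$ is
non-decreasing, because the curves are pairwise disjoint and miss $\la_0$.

Let $\xi$ be a limit of good numbers from one side, and let $Q_k$ be a chain around $-\xi$.
The ray $R_{-\xi}$ cuts $Q_k$ into two halves. Take the half ending at an angle $-\xi_k$
with $\xi_k$ on the given side of $\xi$, and let $H_k$ be its union with $I_k$. By
Lemma~\ref{wedge}, $\xi_k$ is good for large $k$. The lift of $H_k$ which meets $\la_\xi$
is a connected subset of $W$ whose diameter tends to $0$. It contains a curve with the same
landing point as $\la_{\xi_k}$, and this curve converges to the angle $h(\xi_k)$. By (C2),
$\la_\xi$ converges to $\lim h(\xi_k)$. Thus $h(\xi)$ exists and equals each one-sided limit
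of $h$ along good numbers. The lemma follows.
\end{proof}

Gaps can occur because $X$ need not be fully invariant. We control them by counting
preimages.

\begin{lem}\label{gap}
Let $(\xi^-,\xi^+)$ be a gap, and put $\Omega_0=\Omega(\xi^-,\xi^+)\sm X_1$. Define
$s,t\in[0,1)$ by $s\equiv-\xi^-$ and $t\equiv-\xi^+\pmod 1$. Then $s$ and $t$ are not dense,
and $0<s\le t<1$. If $a$ is an accessible point with angle outside $[s,t]$, then
\[
a\notin\Pi(s)\qquad\text{and}\qquad X\cap f^{-1}(a)\cap\ol{\Omega_0}=\0.
\]
\end{lem}

\begin{proof}
Let $c(\ta)$ be the number of $\xi\in(\xi^-,\xi^+)$ with $-\xi\equiv\ta$. A point of $W$
with angle $\ta$ has exactly $c(\ta)$ preimages in $\Omega_0$. Let $M$ be the maximum of
$c$. Then $c=M-1$ on the closed arc $J$ which runs counterclockwise from $s$ to $t$ (a
point if $s=t$), and $c=M$ elsewhere.

Let $a=a_\ta$ with $\ta\notin J$. The $M$ lifts of $R_\ta$ in $\Omega_0$ land at points of
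$X_1\sm X$, and these points lie in the open set $\Omega(\xi^-,\xi^+)$. If $k$ of the lifts
land at one point, then the local degree there is at least $k$ in absolute value. Hence
every $y\in W$ close to $a$ has $M$ preimages in $\Omega_0$ close to these landing points.

This has two consequences. First, such a $y$ has no other preimage in $\Omega_0$, so no
point of $X\cap f^{-1}(a)$ lies in $\ol{\Omega_0}$. Second, the angle of $y$ is not in $J$,
so $a\notin\Pi(\ta')$ for all $\ta'\in J$. In particular no angle of $J$ is dense. Thus
$0\notin J$ and $J=[s,t]\subset(0,1)$.
\end{proof}

\begin{lem}\label{cases}
At least one of the following holds.
\begin{enumerate}
\item[(I)] There is a non-integer $\xi$ in the interior of $E$ with $h(\xi)\equiv-\xi$. The
angle $e=h(\xi)\in(0,1)$ is dense.
\item[(II)] There is a gap with $h(\xi^-)<s\le t<h(\xi^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
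By Lemma~\ref{gap}, no endpoint of a gap is an integer. So $E$ contains a neighborhood in
$[0,d]$ of each of its integer points. For non-integer $\xi$ let $\ta(\xi)\in(0,1)$ be
congruent to $-\xi$. Then $h<\ta$ just to the right of $0$, and $h>\ta$ just to the left of
each positive integer in $E$. Let $\xi$ be the infimum of the non-integer points of $E$ at
which $h\ge\ta$. It is a non-integer point of $E$, and $h(\xi)\ge\ta(\xi)$.

If equality holds, then $\ta(\xi)$ is dense by Lemma~\ref{dense}. By Lemma~\ref{gap}, $\xi$
is not an endpoint of a gap, and we have (I). Otherwise, by continuity, $\xi$ is the right
endpoint of a gap, and this gap satisfies (II).
\end{proof}

The next two lemmas describe the inward motion in these two cases.

\begin{lem}\label{local}
Let $\ta=0$, or let $\ta=e$ in case {\rm(I)}. If $Q$ is a small crosscut around $\ta$, then
$f(Q)$ and one lift of $Q$ are crosscuts around $\ta$, and $f(\sh(Q))=\sh(f(Q))$. Moreover,
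$Q\subset\sh(f(Q))$ if $\ta=0$, and $f(Q)\subset\sh(Q)$ if $\ta=e$.
\end{lem}

\begin{proof}
Let $\xi=0$ in the first case, and let $\xi$ be as in (I) in the second. Choose good numbers
$\xi'<\xi<\xi''$ close to $\xi$. By Lemma~\ref{wedge}, the wedge $\Omega=\Omega(\xi',\xi'')$
misses $X_1$. So $f$ maps it homeomorphically onto the sector between $R_{-\xi''}$ and
$R_{-\xi'}$. The sides of $\Omega$ and of the sector converge to accessible angles, which
differ from $\ta$ and lie on both sides of it. By (C2), both regions contain all small
crosscuts around $\ta$ together with their shadows.

The homeomorphism sends $\la_\xi$, which converges to $\ta$, onto $R_\ta$. The lift of $Q$ in
$\Omega$ has its endpoints in $X_1\cap\ol\Omega\subset X$. This gives the first sentence of
the conclusion. The crosscuts $Q$ and $f(Q)$ are disjoint, and hence nested. The only
preimage in $\Omega$ of a point of $f(Q)$ lies on $Q$. So Lemma~\ref{out}, applied to $f(Q)$,
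shows that $Q\subset\sh(f(Q))$ if and only if $\ta=0$.
\end{proof}

\begin{lem}\label{barrier}
In case {\rm(II)}, let $F$ be a finite set of accessible points with angles outside $[s,t]$.
Then there is a continuum $Y\subset X\sm F$ such that $\Pi(s)\subset Y$ and
$Y\cap f(Y)\ne\0$.
\end{lem}

\begin{proof}
Put $\Omega=\Omega(\xi^-,\xi^+)$ and $F'=X\cap f^{-1}(F)$. The points of $F'$ are accessible,
and their angles are values of $h$. So these angles lie outside
$(h(\xi^-),h(\xi^+))\supset[s,t]$. By Lemma~\ref{gap}, $\Pi(s)$ misses $F\cup F'$, and
$\ol{\Omega_0}$ misses $F'$. Let $\mathcal B$ be a union of small disjoint closed round disks
centered at the points of $F'$, such that $\mathcal B$ misses $\ol{\Omega_0}$, $\ol{R_s}$ and
$f^{-1}(F)\sm X$. Then $\mathcal B$ misses $\la_{\xi^\pm}$, and
$\mathcal B\cap\Omega\subset X_1$.

By (II), a tail of $R_s$ lies in $\Omega$. So for $r$ close to $1$ there is an arc of
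$\Gamma_r$ in $\ol\Omega$ from $R_s$ to $\la_{\xi^-}$. Its endpoints are joined to infinity in
$W\sm\mathcal B$, so they are not in the shadow of any outer crosscut of $\mathcal B$. Using
(C5), replace the excursions of the arc into these shadows by arcs of the corresponding outer
crosscuts. The crosscuts used meet $\Omega$ and miss $\la_{\xi^\pm}$. Thus they lie in $\Omega$,
and hence in $X_1$. We obtain a path in $\Gamma_r\cup(\partial\mathcal B\cap X_1)$ which avoids
the interior of $\mathcal B$.

Along a sequence $r\to1$ these paths converge to a continuum
$Z\subset X\cup(\partial\mathcal B\cap X_1)$. It misses $f^{-1}(F)$, and it meets both $\Pi(s)$
and the limit set of $\la_{\xi^-}$. This limit set maps into $\Pi(s)$. Therefore $f(Z)$ is a
continuum in $X\sm F$ which meets both $f(\Pi(s))$ and $\Pi(s)$. Take
$Y=\Pi(s)\cup f(Z)\cup f(\Pi(s))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
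Fix one of the cases of Lemma~\ref{cases}. In case (II) put $e=s$.

\smallskip
\noindent\textbf{Claim 1.} \emph{There is an accessible angle $\ta_0\in(0,e)$, with landing
point $z_0$, such that no point of $X\cap f^{-n}(z_0)$, $n\ge1$, has its angle in
$[\ta_0,e]$.}

\smallskip
In case (II) take any accessible $\ta_0\in(h(\xi^-),s)$. The angles in question are values of
$h$, so they lie outside $(h(\xi^-),h(\xi^+))$.

In case (I) take a small crosscut $Q$ around $e$, with base $(\alpha,\beta)$ and
$0<\alpha<\beta<1$. An accessible point with angle in $[\alpha,\beta]$ is the landing point of a
curve in $Q\cup\sh(Q)$. By Lemma~\ref{local}, and because $f(\ol Q)\cap\ol Q=\0$, its image is
accessible with angle in $(\alpha,\beta)$. So none of its forward images is $a_\alpha$, and
$\ta_0=\alpha$ will do. This proves Claim~1.

\smallskip
Put $N=d+2$ and $F_n=X\cap f^{-n}(z_0)$, and let $F=F_0\cup\dots\cup F_N$. By Claim~1 the sets
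$F_n$ are pairwise disjoint. The points of $F$ are accessible. Their angles, together with $0$
and $e$, are all distinct; choose $\e>0$ so that they are more than $2\e$ apart in $\R/\Z$. In
case (II) the angles of the points of $F$ lie outside $[s,t]$, and we let $Y$ be the continuum
given by Lemma~\ref{barrier}.

Let $B(z_0)$ be a closed round disk centered at $z_0$. For $z\in F_n$, let $B(z)$ be the component
of $f^{-n}(B(z_0))$ containing $z$. If the radius is small enough, then the following hold.
\begin{itemize}
\item The sets $B(z)$, $z\in F$, are disjoint closed Jordan disks, and $f(B(z))=B(f(z))$ for
$z\ne z_0$. Each component of $f^{-n}(B(z_0))$, $n\le N$, which meets $X$ is one of them.
\item $B(z)$ misses the rays landing at the other points of $F$.
\item Every crosscut in one of these disks is small, and the angles of its points vary by less
than $\e/2$.
\item In case (II) the disks miss $R_s$, and $B(z_0)$ misses $Y\cup f(Y)\cup\dots\cup f^N(Y)$.
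\end{itemize}

Say that an angle $\ta$ \emph{reaches $B$ before $B'$} if there is a connected set $P$ which
contains an unbounded part of $R_\ta$, meets $B$ and misses $B'$, and such that all points of
$P\cap W$ have angles within $\e$ of $\ta$.

For a dense angle $\ta$ this can be read off from crosscuts. By (C3), each disk $B(z)$ contains a
crosscut around $\ta$. Hence, by (C5), a union $\mathcal B$ of one or two of our disks has exactly
one outer crosscut $Q$ around $\ta$. We call it the \emph{first} crosscut of $\mathcal B$ around
$\ta$. Every crosscut around $\ta$ which lies in $\mathcal B$ is contained in $Q\cup\sh(Q)$. If
$\mathcal B=B\cup B'$ and $Q\subset B$, then $\ta$ reaches $B$ before $B'$. Indeed, follow $R_\ta$
from infinity until it meets $Q$, going around the finitely many other outer crosscuts that it
meets.

\smallskip
\noindent\textbf{Claim 2.} \emph{If $z\in F_n$ and $1\le k\le n\le N$, then $0$ reaches
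$B(f^k(z))$ before $B(z)$.}

\smallskip
Let $Q$ be the first crosscut of the union of these two disks around $0$. If $Q\subset B(z)$, then
by Lemma~\ref{local} the set $f^k(Q)\subset B(f^k(z))$ is a crosscut around $0$ with $Q$ in its
shadow. This is impossible, and Claim~2 follows.

\smallskip
\noindent\textbf{Claim 3.} \emph{There are points $z_n\in F_n$, $1\le n\le N$, with
$f(z_n)=z_{n-1}$, such that $e$ reaches $B(z_n)$ before $B(z_m)$ whenever $0\le m<n\le N$.}

\smallskip
In case (I), let $Q_0$ be the first crosscut of $B(z_0)$ around $e$. By Lemma~\ref{local} there are
crosscuts $Q_1,\dots,Q_N$ around $e$ with $f(Q_n)=Q_{n-1}\subset\sh(Q_n)$. The endpoints of $Q_n$
lie in $X$, so $Q_n\subset B(z_n)$ for some $z_n\in F_n$, and $f(z_n)=z_{n-1}$. Let $m<n$, and suppose
that the first crosscut $Q$ of $B(z_m)\cup B(z_n)$ around $e$ lies in $B(z_m)$. Then
$Q_n\subset\sh(Q)$. Applying $f^m$, we get
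\[
Q_0\subset\sh(Q_{n-m})\subset\sh(f^m(Q)).
\]
Since $f^m(Q)$ is a crosscut around $e$ in $B(z_0)$, this contradicts the choice of $Q_0$.

In case (II), the closure of $\bigcup_{i\ge0}f^i(Y)$ is an invariant continuum. By \eqref{min} it
contains $z_0$. So there is a least $k$ such that $f^k(Y)$ meets $B(z_0)$, and $k>N$. Choose $x\in Y$
with $f^k(x)\in B(z_0)$. For $n\le N$ define $z_n\in F_n$ by $f^{k-n}(x)\in B(z_n)$; then
$f(z_n)=z_{n-1}$. The set
\[
P=R_s\cup Y\cup f(Y)\cup\dots\cup f^{k-n}(Y)
\]
is connected and meets $B(z_n)$, and $P\cap W=R_s$. By the minimality of $k$ it misses $B(z_m)$ for
$m<n$. This proves Claim~3.

\smallskip
Let $\ta_n\in(0,1)$ be the angle of $z_n$.

\smallskip
\noindent\textbf{Claim 4.} \emph{If $m<n$, then $\ta_n$ and $e$ lie on the same side of $\ta_m$ in
$(0,1)$.}

\smallskip
Let $P_0$ be the path constructed above by which $0$ reaches $B(z_m)$ before $B(z_n)$. Let $P$ be a set
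by which $e$ reaches $B(z_n)$ before $B(z_m)$. The set $P_0\cup B(z_m)\cup R_{\ta_m}$ contains a
topological line whose two ends go to infinity along $R_0$ and $R_{\ta_m}$. This line separates the far
ends of the rays with angles in $(0,\ta_m)$ from the far ends of those with angles in $(\ta_m,1)$. The
set $P\cup B(z_n)\cup R_{\ta_n}$ is connected. By the choice of $\e$ and of the disks, it misses the
line. It contains the far ends of $R_e$ and $R_{\ta_n}$, which proves Claim~4.

\smallskip
Claim~4 with $m=0$ gives $\ta_n>\ta_0$ for all $n\ge1$. By Claim~1, then, $\ta_n>e$ for all $n\ge1$.
Claim~4 with $m\ge1$ now gives
\[
\ta_1>\ta_2>\dots>\ta_N.
\]
For $n\ge1$ choose $\xi_n\in(0,d)$ so that $\la_{\xi_n}$ is a lift of $R_{\ta_{n-1}}$ landing at $z_n$.
Then $h(\xi_n)=\ta_n$, and so $\xi_1>\dots>\xi_N$. Two consecutive ones among the $d+1$ numbers
$\xi_2,\dots,\xi_N$ lie in the same interval $(j-1,j)$, where $j$ is an integer. If these are $\xi_n$
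and $\xi_{n+1}$, with $n\ge2$, then
\[
\xi_{n+1}=j-\ta_n>j-\ta_{n-1}=\xi_n.
\]
This contradiction completes the proof.
\end{proof}

\subsection{Non-invariant continua}

It remains to combine the two results.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{invsub}, $X$ contains an invariant continuum $K$. Its hull $T(K)$ lies in $X$ and is
invariant by \eqref{hull}. If $f$ is positively oriented, then $T(K)$ contains a fixed point by
Theorem~\ref{pos}. Otherwise $f$ is a branched covering of negative degree, and Theorem~\ref{neg}
applies.
\end{proof}

\section{Applications}\label{appl}

The first corollary answers the question left open in \cite{bo09}, in all degrees.

\begin{cor}
Let $f$ be a branched covering of the plane, and let $Y$ be a continuum with $f(Y)\subset T(Y)$. Then
$f$ has a fixed point in $T(Y)$.
\end{cor}

\begin{proof}
By \eqref{hull}, $T(Y)$ is invariant, so Theorem~\ref{main} applies.
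\end{proof}

The map need not be defined on the whole plane.

\begin{cor}
Let $U$ be an open neighborhood of a non-separating continuum $X$. Let $f:U\to\C$ be a light open map,
for example a non-constant antiholomorphic function on a domain. If $f$ stably scrambles the boundary of
$X$, and in particular if $f(X)\subset X$, then $f$ has a fixed point in $X$.
\end{cor}

\begin{proof}
We may assume that $U$ is simply connected. By Stoilow's theorem $f=g\circ\psi$, where $\psi$ is a
homeomorphism onto a plane domain and $g$ is holomorphic and non-constant. Take a Jordan domain $D$ with
$\psi(X)\subset D$ and $\ol D\subset\psi(U)$. Richards \cite[Theorem 3.1]{ric} showed that a function
holomorphic on the closure of a Jordan domain $D$ can be written on $D$ as $p\circ\chi$, with $p$ a
polynomial and $\chi$ holomorphic and injective. Apply this to $g$. By the Schoenflies theorem, the
restriction of $\chi\circ\psi$ to a small closed Jordan disk containing $X$ extends to a homeomorphism of
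$\C$. Thus $f$ agrees on $X$ with a branched covering, and Theorem~\ref{main} applies.
\end{proof}

Finally, Theorem~\ref{invsub} can be combined with results which restrict the continuum instead of the
map. The following is a plane counterpart of the result of \cite{bo08} on non-invariant dendrites.

\begin{cor}
Let $X$ be a non-separating continuum with no non-degenerate indecomposable subcontinuum. Then every map
$f:X\to\C$ which stably scrambles the boundary of $X$ has a fixed point.
\end{cor}

\begin{proof}
Extend $f$ to $\C$, and let $K\subset X$ be the invariant continuum given by Theorem~\ref{invsub}. By a
theorem of Bell \cite{bel67} (see also \cite{mem}), if a map sends a continuum $K$ into $T(K)$ and has no
fixed point in $T(K)$, then $K$ contains a non-degenerate indecomposable continuum. So $f$ has a fixed
point in $T(K)\subset X$.
\end{proof}

\end{document}
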